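# Bundle gerbes on compact complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The path fibration of a manifold carries a bundle gerbe for every integral three class, but it is infinite dimensional. I show that over a complex projective manifold $X$ it can be replaced by a single compact complex manifold $Y$ mapping holomorphically onto $X$. Every class in $H^3(X,\mathbf Z)$, and every holomorphic gerbe of finite or infinite order, is the class of a bundle gerbe on $Y$. For a given holomorphic gerbe, $Y$ can be chosen Kähler exactly when the Dixmier–Douady class is torsion. The proof uses a new vanishing theorem: the cohomology in degrees at least two of any holomorphic vector bundle on $X$ is killed by a smooth family of compact complex tori.

**Mathematics Subject Classification:** 53C08, 14F22, 32J27, 32L10.

## 1. Introduction

In [1] Murray realises classes in $H^3(M,\mathbf Z)$ by bundle gerbes. These consist of a map $Y\to M$ with local sections and a line bundle with a product on the fibre product $Y^{[2]}$. A class can be realised on $Y$ exactly when its pull-back to $Y$ is zero. One then wants to know how small $Y$ can be. The path fibration serves for all classes but is infinite dimensional. A good open cover also serves, but it is neither connected nor compact. Murray and Stevenson [2], correcting the last section of [1], showed that over a simply connected base a finite-dimensional fibre bundle with connected fibres realises only torsion classes.

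The question is harder over a complex manifold $X$, where $Y\to X$ should be holomorphic. Here there are also the holomorphic gerbes of [3, 4], classified by $H^2(X,\mathcal O^\times)$. If $X$ is projective, Gabber's theorem [5] realises every *torsion* class on a bundle of projective spaces. A class of infinite order cannot be realised on any projective manifold over $X$. I will show that compact complex manifolds suffice for all classes.

Call a holomorphic map $\pi\colon Y\to X$ of compact connected complex manifolds a *compact cover* if it restricts, on some Zariski open set $Y^\circ\subset Y$, to a submersion onto the whole of $X$ with connected fibres. Say that $Y$ *kills* a class if its pull-back is zero.

**Theorem 1.** *Every complex projective manifold $X$ has a compact cover $Y$ for which both maps*
$$H^3(X,\mathbf Z)\to H^3(Y,\mathbf Z),\qquad H^2(X,\mathcal O^\times)\to H^2(Y,\mathcal O^\times)$$
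*are zero. Hence every gerbe on $X$, smooth or holomorphic, is represented by a bundle gerbe of the same kind on this one compact manifold.*

No condition is imposed on Hodge type or on the fundamental group. For example, the theorem applies to all of $H^3(X,\mathbf Z)=\mathbf Z^{204}$ when $X$ is a quintic threefold. Two features of it come from the next result: a three class may have a non-zero $(0,3)$ component, and one manifold serves for all classes at once.

**Theorem 2.** *Let $E$ be a holomorphic vector bundle on a projective manifold $X$. There is a proper holomorphic submersion $q\colon Y\to X$ whose fibres are complex tori, trivial as a smooth fibre bundle, such that*
$$q^*\colon H^k(X,E)\to H^k(Y,q^*E)$$
*is zero for every $k\ge 2$.*

It is also possible to say when better covers exist. Write $DD(\alpha)\in H^3(X,\mathbf Z)$ for the Dixmier–Douady class of $\alpha\in H^2(X,\mathcal O^\times)$.

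**Theorem 3.** *Let $X$ be projective and $\alpha\in H^2(X,\mathcal O^\times)$.*

1. *A Kähler compact cover killing $\alpha$ exists if and only if $DD(\alpha)$ is torsion.*
2. *A projective one exists if and only if $\alpha$ is torsion.*
3. *One that is everywhere a submersion exists if $DD(\alpha)$ is torsion. The converse holds when $X$ is simply connected.*

Part 2 is essentially Gabber's theorem, and the converse in part 3 is the theorem of [2]. They are included for comparison.

The closest earlier work is that of Huybrechts and Mattei [6], which follows Ho and Lieblich [7]. They split each torsion class by a twisted Picard variety of a family of curves, and Sections 5 and 6 below adapt their construction. The link between non-torsion holomorphic gerbes and twisted Jacobians appears for elliptic fibrations in [8] and for curves on K3 surfaces in [9]. Theorem 2 is an analytic counterpart of the results of Hochster and Huneke [10] and Bhatt [11], which kill coherent cohomology by finite covers in positive characteristic. Over $\mathbf C$ no algebraic cover can do this. The families of tori used here are of the type introduced by Blanchard and Sommese and studied by Catanese [12]. I have not found them used for this purpose before.

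The results have limitations. In general $Y\to X$ must have singular fibres, so it is not a fibration in the strict sense of [1]. Theorem 1 fails for some compact Kähler manifolds. I do not settle whether torsion gerbes on every compact Kähler manifold come from projective bundles, nor whether Theorem 1 holds for integral classes of degree four and higher.

The paper is arranged as follows. Section 2 relates compact covers to bundle gerbes. Sections 3 and 4 construct the families of tori and prove Theorem 2. In Section 5 the paths from a base point are replaced by algebraic curves through a base point, and Section 6 builds a compact space of trivialisations of a gerbe along these curves. Theorem 1 is proved in Section 7. Sections 8 and 9 prove Theorem 3, and Section 9 also gives the Kähler counterexample. All sheaves are taken in the analytic topology, and cohomology groups are written additively.

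## 2. Compact covers and bundle gerbes

The exponential sequence gives the exact sequence
$$H^2(X,\mathcal O)\xrightarrow{\ \exp\ }H^2(X,\mathcal O^\times)\xrightarrow{\ DD\ }H^3(X,\mathbf Z)\to H^3(X,\mathcal O).\tag{2.1}$$

Represent $\alpha\in H^2(X,\mathcal O^\times)$ by a cocycle $g_{ijk}$ on an open cover $\{U_i\}$, and let $\pi\colon Y\to X$ be holomorphic. An *$\alpha$-twisted line bundle* on $Y$ consists of line bundles $L_i$ on $\pi^{-1}U_i$ and isomorphisms $\phi_{ij}\colon L_j\to L_i$ with
$$\phi_{ij}\phi_{jk}=g_{ijk}\phi_{ik}.$$
One exists if and only if $\pi^*\alpha=0$. The quotient of two of them is an ordinary line bundle.

Suppose that $\pi$ is a compact cover killing $\alpha$. The lines
$$P_{(y,y')}=(L_i)_y^*\otimes (L_i)_{y'}\tag{2.2}$$
glue to a line bundle on the compact complex space $Y^{[2]}$, because the scalars $g_{ijk}$ cancel. Contraction gives it an associative product. Over $Y^\circ$ this is a holomorphic bundle gerbe on a surjective submersion.

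Its class is $\alpha$. To see this, refine the cover and choose sections $s_i\colon U_i\to Y^\circ$ and generators $e_i$ of $s_i^*L_i$. The sections $\sigma_{ij}=e_i^*\otimes\phi_{ij}e_j$ of $(s_i,s_j)^*P$ then satisfy $\sigma_{ij}\sigma_{jk}=g_{ijk}\sigma_{ik}$. The same argument with smooth functions applies to classes in $H^3(X,\mathbf Z)$. So the second assertion of Theorem 1 follows from the first.

Compact covers can be combined. Given $Y_1$ and $Y_2$, the manifold $Y_1^\circ\times_XY_2^\circ$ submerses onto $X$ with connected fibres, so it is connected. Its closure is an irreducible component of $Y_1\times_XY_2$. Resolve this component by blowing up $Y_1\times Y_2$ along smooth centres, without changing its smooth locus [13]. The result is a compact cover which kills everything killed by $Y_1$ or by $Y_2$. I call it their *product*. It is Kähler if both factors are.

## 3. Families of tori

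Let $X$ be a compact complex manifold and $W$ a finite-dimensional complex vector space. Consider an exact sequence of holomorphic vector bundles
$$0\to F\to W\otimes\mathcal O\to Q\to 0\tag{3.1}$$
and a class $\theta\in H^1(X,Q)$. I will construct a family of tori on which $\theta$ lifts to the cohomology of $W\otimes \mathcal O$.

Choose a Hermitian product on $W$, linear in the first variable. Each $w\in W$ defines a holomorphic section of $V=Q\oplus F^*$ by
$$\tau_w=\bigl(w \bmod F,\ \langle\,\cdot\,,w\rangle|_F\bigr).\tag{3.2}$$
For each $x\in X$ the map $w\mapsto\tau_w(x)$ is real linear. It is injective, since a vector in its kernel lies in both $F_x$ and $F_x^\perp$. As $W$ and $V_x$ have the same dimension, it is an isomorphism of real vector spaces.

A full lattice $\Lambda\subset W$ therefore gives a lattice in every fibre of $V$, spanned by holomorphic sections. The quotient $V/\Lambda$ is a holomorphic family of compact complex tori.

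Represent $\theta$ by a cocycle $\theta_{ij}$ with values in $Q\subset V$. Reglue the pieces $(V/\Lambda)|_{U_i}$ by translating by $\theta_{ij}$. This defines a proper holomorphic submersion
$$q\colon Y_\theta\to X.$$
Since $\theta_{ij}$ is the coboundary of a smooth cochain, $Y_\theta$ is smoothly isomorphic to $X\times W/\Lambda$ over $X$.

I claim that
$$q^*\theta\in\operatorname{image}\bigl(H^1(Y_\theta,W\otimes\mathcal O)\to H^1(Y_\theta,q^*Q)\bigr).\tag{3.3}$$
Cover $Y_\theta$ by open sets $N_a$, each lying over some $U_{i(a)}$. Take them so small that the fibre coordinate in the chart $i(a)$ lifts from $V/\Lambda$ to $V$. The lift is a holomorphic section $z_a$ of $q^*V$ over $N_a$. On overlaps,
$$z_a-z_b=\theta_{i(a)i(b)}-\tau_{\lambda_{ab}},\tag{3.4}$$
where $\lambda_{ab}$ is locally constant with values in $\Lambda$. It is a cocycle because the other terms in (3.4) are. Projecting (3.4) to $Q$ shows that $q^*\theta$ is the image of the class of $\lambda_{ab}$. This proves (3.3).

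## 4. Killing coherent cohomology

Now let $X$ be projective and $E$ a holomorphic vector bundle on it. For large $m$ there is a surjection $\mathcal O(-m)^{\oplus a}\to E^*$. Its dual gives an exact sequence of vector bundles
$$0\to E\to E_1\to Q\to 0,\qquad E_1=\mathcal O(m)^{\oplus a}.\tag{4.1}$$
We may assume that $E_1$ is globally generated and has no higher cohomology. The connecting maps
$$\delta\colon H^{k-1}(X,Q)\to H^k(X,E)\tag{4.2}$$
are then surjective for $k\ge1$. The sequence (4.1) stays exact after any pull-back, and pull-back commutes with $\delta$.

Let $\eta\in H^2(X,E)$ and write $\eta=\delta\theta$. Put $W=H^0(X,E_1)$. Apply Section 3 to $\theta$ and the composite surjection
$$W\otimes\mathcal O\to E_1\to Q.$$
By (3.3) the class $q^*\theta$ lifts to $H^1(Y_\theta,q^*E_1)$. Hence
$$q^*\eta=\delta(q^*\theta)=0.$$
Do this for each member of a basis of $H^2(X,E)$ and take the fibre product of the resulting families. This kills all of $H^2(X,E)$.

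For $k>2$ use induction on $k$, for all vector bundles at once. A family killing $H^{k-1}(X,Q)$ kills $H^k(X,E)$ by (4.2). Only finitely many degrees occur, so one more fibre product completes the proof of Theorem 2.

**Example 4.1.** Take $E=\mathcal O$ and use the exponential sequence. For every $k\ge1$, each class in $H^{k+1}(X,\mathbf Z)$ pulls back to a class in the image of $H^k(Y,\mathcal O^\times)$. Thus the product of $X$ with a real torus has a complex structure, holomorphic over $X$, for which every smooth line bundle, gerbe and higher gerbe on $X$ becomes holomorphic. On the same manifold, every topologically trivial class in $H^k(X,\mathcal O^\times)$ with $k\geq 2$ becomes holomorphically trivial.

These families are smooth products, so they kill no integral class. To do that we need a second construction.

## 5. Curves through a base point

Let $M\subset\mathbf P^N$ be a projective manifold of dimension $n\ge2$. We need a complete family of curves in $M$ through a fixed point, all of them reduced and irreducible. I use the following case of a theorem of Benoist [14, Théorème 0.5].

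> Let $Z\subset\mathbf P^N$ be integral and Cohen–Macaulay of dimension at least two, and let $e\ge2$. The forms of degree $e$ which fail to cut out an integral divisor on $Z$ make up a closed set of codimension at least $e-1$.

Apply this successively to $M$ and to the integral complete intersections in it. The $(n-1)$-tuples of forms of degree $e$ which fail to cut out an integral curve in $M$ then have codimension at least $e-1$.

Take $e>n$ and a general $n$-tuple $f=(f_1,\dots,f_n)$. The hyperplanes in its span depend on only $n-1$ parameters. By counting dimensions, each of them cuts out an integral curve. By Bertini's theorem, the common zero scheme $\Sigma$ of the $f_i$ in $M$ is a non-empty finite set of reduced points.

Put $B=\mathbf P^{n-1}$ and
$$C=\{(x,b)\in M\times B\mid f(x)\text{ lies on the line } b\}.$$
This is the blow-up of $M$ at $\Sigma$. The fibres of $p\colon C\to B$ are the integral curves just found. Being an equidimensional map of manifolds, $p$ is flat. A base point $x_0\in\Sigma$ gives a section
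$$o\colon B\to C,\qquad o(b)=(x_0,b).$$
Note that $o$ becomes constant when composed with $C\to M$. The sheaf $E=R^1p_*\mathcal O$ is a vector bundle on $B$, and $p_*\mathcal O=\mathcal O$.

Let $J\to B$ be the relative Jacobian, which parametrises the line bundles of degree zero on the fibres. It is a smooth group scheme with connected fibres. There is a Poincaré line bundle $\mathcal P$ on $C\times_BJ$, trivialised along $o$.

We shall change the base by a holomorphic submersion $B'\to B$. Write $C'=C\times_BB'$, and keep the names $p$ and $o$. The sheaf $\mathrm{Pic}=R^1p_*\mathcal O^\times$ on $B'$ sits in an exact sequence
$$0\to\mathcal J\to \mathrm{Pic}\xrightarrow{\ \deg\ }R^2p_*\mathbf Z=\mathbf Z\to0.\tag{5.1}$$
Here $\mathcal J$ is the sheaf of holomorphic maps to $J$ over $B$, and the divisor $o(B')$ splits the sequence.

The fibres are curves, so $R^jp_*\mathcal O=0$ for $j\geq2$ and $R^jp_*\mathbf Z=0$ for $j\geq3$. Hence $R^jp_*\mathcal O^\times=0$ for $j\geq 2$. Any $\alpha\in H^2(C',\mathcal O^\times)$ therefore has twisted line bundles $T_i$ over the sets $p^{-1}U_i$, for some open cover $\{U_i\}$ of $B'$. The line bundles $T_i\otimes T_j^{-1}$ define a class
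$$[\alpha]\in H^1(B',\mathrm{Pic}),$$
which is the image of $\alpha$ under the edge map of the Leray spectral sequence.

By naturality, the degree of $[\alpha]$ is, up to sign, the image of $DD(\alpha)$ under the edge map
$$H^3(C',\mathbf Z)\to H^1(B',R^2p_*\mathbf Z)=H^1(B',\mathbf Z).$$
This edge map commutes with base change, and $H^1(B,\mathbf Z)=0$. We conclude from (5.1) that
$$\text{if } DD(\alpha) \text{ is pulled back from } C, \text{ then } [\alpha]\in H^1(B',\mathcal J).\tag{5.2}$$

## 6. Twisted Jacobians

The group $J$ acts on $C\times_BJ$ by translation in the second factor. We first extend this action, together with $\mathcal P$, to a compactification.

For a flat projective family of integral curves, the torsion-free sheaves of rank one and degree zero on the fibres form a projective scheme over the base. It contains $J$ as an open subscheme, and $J$ acts on it by tensor product [15]. Let $Z_0$ be the reduced closure of $C\times_BJ$ in the fibre product of $C$ with this scheme. It is preserved by $J$.

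Let $Z\to Z_0$ be a projective resolution which is an isomorphism over the smooth locus and commutes with smooth morphisms [16, Theorem 3.36]. The resolution of $J\times_BZ_0$ is then $J\times_BZ$, and the automorphism $(\ell,z)\mapsto(\ell,\ell z)$ lifts to it. We obtain a projective manifold $Z$ over $C$, containing $C\times_BJ$ as a dense open set, with an action
$$a\colon J\times_BZ\to Z$$
that preserves the map to $C$.

Since $Z$ is smooth, $\mathcal P$ extends to a line bundle $N$ on $Z$. Over $J\times_B(C\times_BJ)$, the definition of the group law gives a unique isomorphism
$$a^*N\cong\mathcal P\otimes N\tag{6.1}$$
respecting the trivialisations along $o$. Here $\mathcal P$ is pulled back using the first factor $J$ and the map $Z\to C$.

I claim that (6.1) extends to an isomorphism on $J\times_BZ$. The projection $J\times_BZ\to Z$ is smooth with connected fibres. So the divisor of zeros and poles of (6.1) is a combination of the prime divisors $J\times_BD$, where $D$ runs over the boundary divisors of $Z$. Along the identity section of $J$, the map (6.1) is the identity of $N$. All the multiplicities are therefore zero, as claimed.

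Now let $B'\to B$ be a proper submersion with connected fibres. Let $\ell=(\ell_{ij})$ be a cocycle in $\mathcal J$ on an open cover $\{U_i\}$ of $B'$. Glue the manifolds $Z\times_BU_i$, passing from chart $i$ to chart $j$ by the action of $\ell_{ij}$. The result is a compact complex manifold $Y_\ell$ with a holomorphic map to $C'$.

The pieces $C\times_BJ\times_BU_i$ glue to a dense Zariski open set $Y_\ell^\circ$. It submerses onto $C'$, and its fibres are the connected fibres of $J$. Hence $Y_\ell\to C'$ is a compact cover.

**Proposition 6.1.** *Let $\alpha\in H^2(C',\mathcal O^\times)$. If $o^*\alpha=0$ and $\ell$ represents $[\alpha]$, then $Y_\ell$ kills $\alpha$.*

*Proof.* After refining the cover and multiplying the $T_i$ by line bundles, we may assume that $L_{ij}=T_i\otimes T_j^{-1}$ represents $\ell_{ij}$.

Choose an $o^*\alpha$-twisted line bundle $S$ on $B'$. Refining again, choose isomorphisms $o^*T_i\cong S$. These trivialise the $L_{ij}$ along $o$, compatibly with the identifications $L_{ij}\otimes L_{jk}=L_{ik}$. There is then a unique isomorphism $L_{ij}\cong\ell_{ij}^*\mathcal P$ respecting the trivialisations.

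Let $N_i$ be the pull-back of $N$ to chart $i$ of $Y_\ell$. By (6.1) we have $N_j\cong L_{ij}\otimes N_i$ on overlaps. Equivalently,
$$N_j\otimes T_j\cong N_i\otimes T_i.\tag{6.2}$$

On a triple overlap, the failure of these isomorphisms to compose correctly is a nowhere-zero holomorphic function. Over $Y_\ell^\circ$ this function is constant on each of the compact connected curves obtained by fixing the coordinates in $J$ and $B'$. It equals $1$ at the point $o$ of each such curve, since all our isomorphisms respect the trivialisations there. By density it equals $1$ everywhere.

So (6.2) defines an $\alpha$-twisted line bundle on $Y_\ell$. ∎

## 7. The tautological compact cover

We can now prove Theorem 1. Let $X$ be projective of positive dimension, and apply Section 5 to $M=X\times\mathbf P^1$. For any $B'$ and $\ell$ as in Section 6, consider the composite
$$Y_\ell\to C'\to C\to X\times\mathbf P^1\to X.\tag{7.1}$$
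Restrict to $Y_\ell^\circ$ and discard everything over the finite set $\Sigma$. Each map in (7.1) is then a surjective submersion with connected fibres. The factor $\mathbf P^1$ is there to keep the last one surjective. So (7.1) is a compact cover of $X$.

Note also that every class of positive degree pulled back from $X$ to $C'$ restricts to zero along $o$, because $o$ maps to a single point of $X$.

*Holomorphic gerbes.* Let $\alpha\in H^2(X,\mathcal O^\times)$ and take $B'=B$. The pull-back of $\alpha$ to $C$ vanishes along $o$ and satisfies (5.2). By Proposition 6.1 it is killed by some $Y_\ell$.

The image of $DD$ in $H^3(X,\mathbf Z)$ is finitely generated. By (2.1), there are therefore finitely many classes $\alpha_1,\dots,\alpha_r$ which generate $H^2(X,\mathcal O^\times)$ together with $\exp H^2(X,\mathcal O)$. We have just killed each $\alpha_i$, and Theorem 2 kills $H^2(X,\mathcal O)$. The product of these $r+1$ compact covers kills all of $H^2(X,\mathcal O^\times)$.

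*Integral classes.* Let $\xi\in H^3(X,\mathbf Z)$. It need not be the class of a holomorphic gerbe, so we first change the base. Apply Theorem 2 to the bundle $E=R^1p_*\mathcal O$ on $B$. This gives a family of tori $q\colon B'\to B$ which kills $H^2(B,E)$.

Let $\eta\in H^3(C',\mathcal O)$ be the image of $\xi$. The Leray spectral sequence gives an exact sequence
$$H^3(B',\mathcal O)\xrightarrow{\ p^*\ }H^3(C',\mathcal O)\to H^2(B',q^*E).\tag{7.2}$$
The class $\eta$ is pulled back from $C$. Its image on the right is therefore pulled back from $H^2(B,E)$, and so is zero. Thus $\eta=p^*\zeta$ for some $\zeta$. But $\zeta=o^*\eta=0$, so $\eta=0$.

By (2.1) applied to $C'$, the pull-back of $\xi$ equals $DD(\alpha')$ for some $\alpha'\in H^2(C',\mathcal O^\times)$. Put
$$\alpha=\alpha'-p^*o^*\alpha'.$$
Then $o^*\alpha=0$. Moreover $DD(\alpha)$ is still the pull-back of $\xi$, because $\xi$ vanishes along $o$. By (5.2) and Proposition 6.1, some $Y_\ell$ kills $\alpha$. It therefore kills $\xi$.

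Do this for a finite set of generators of $H^3(X,\mathbf Z)$, and take the product of all the covers obtained in this section. This completes the proof of Theorem 1.

## 8. Kähler covers

This section proves the existence statements in Theorem 3. Gabber's theorem [5], with the comparison between étale and analytic cohomology, says that a torsion class in $H^2(X,\mathcal O^\times)$ on a projective manifold is the class of an algebraic bundle of projective spaces. That bundle is a projective compact cover which kills the class and is everywhere a submersion. This gives existence in part 2.

Suppose now that $DD(\alpha)$ is torsion. By (2.1), $m\alpha=\exp(\beta_0)$ for some $m>0$ and some $\beta_0\in H^2(X,\mathcal O)$. With $\beta=\beta_0/m$ we get
$$\alpha=\alpha_0+\exp(\beta),\qquad m\alpha_0=0.\tag{8.1}$$
The fibre product of a projective bundle killing $\alpha_0$ with a family of tori killing $\beta$ is a proper submersion killing $\alpha$. This gives existence in part 3.

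For part 1 it is enough to kill $\exp(\beta)$ by a Kähler cover, since products preserve the Kähler property. Use the construction of Section 7 with $B'=B$. Represent the image of $\beta$ under
$$H^2(X,\mathcal O)\to H^2(C,\mathcal O)\to H^1(B,E)$$
by a cocycle $\lambda_{ij}$. For $t\in\mathbf C$, the cocycle
$$\ell_{ij}(t)=\exp(t\lambda_{ij})$$
takes values in $\mathcal J$ and represents $[\exp(t\beta)]$. By Proposition 6.1, $Y_{\ell(t)}$ kills $\exp(t\beta)$.

The gluing maps depend holomorphically on $t$ and the charts do not depend on it. So the $Y_{\ell(t)}$ are the fibres of a proper holomorphic submersion over $\mathbf C$. The fibre at $t=0$ is the projective manifold $Z$.

Small deformations of a compact Kähler manifold are Kähler [17]. Hence $Y_{\ell(1/k)}$ is Kähler for every large integer $k$. It kills $\exp(\beta/k)$, and therefore also its $k$-th multiple $\exp(\beta)$.

## 9. Topology of compact covers

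It remains to prove the converses in Theorem 3. Let $\pi\colon Y\to X$ be a compact cover of relative dimension $r$ which kills $\alpha$.

If $Y$ has a Kähler class $\omega$, then $\pi_*\omega^r$ is a positive number and
$$\pi_*(\pi^*\xi\cup\omega^r)=(\pi_*\omega^r)\,\xi$$
for every real class $\xi$. So $\pi^*$ is injective on real cohomology, and $DD(\alpha)$ is torsion.

If $Y$ is projective, cut it by $r$ general hyperplanes. This gives a manifold which is generically finite over $X$, of some degree $d>0$. The direct image of an $\alpha$-twisted line bundle on it is an $\alpha$-twisted coherent sheaf of rank $d$ on $X$. Its determinant is a $d\alpha$-twisted line bundle, so $d\alpha=0$.

If $\pi$ is a submersion, it is a smooth fibre bundle. When $X$ is simply connected the fibres are connected. The theorem of [2] states that a bundle gerbe on a fibre bundle with connected finite-dimensional fibres, over a simply connected manifold, has torsion Dixmier–Douady class. By Section 2 it applies to $\alpha$. This completes the proof of Theorem 3.

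**Example 9.1.** For a smooth cubic threefold, $H^2(X,\mathcal O^\times)\cong H^3(X,\mathbf Z)\cong\mathbf Z^{10}$. One compact cover realises all these holomorphic gerbes. Any compact cover realising a non-trivial one is non-Kähler and has singular fibres.

**Example 9.2.** In Theorem 1, "projective" cannot be weakened to "compact Kähler". Let $X$ be a very general deformation of a generalised Kummer fourfold. It is a simply connected Kähler manifold with $\mathrm{Pic}(X)=0$, $H^3(X,\mathcal O)=0$ and $b_3=8$ [18, 19]. By (2.1) it has a holomorphic gerbe $\alpha$ with $DD(\alpha)$ of infinite order.

Let $\pi\colon Y\to X$ be any holomorphic surjection from a compact connected complex manifold. Its critical values form a proper analytic subset $A\subset X$. As $X$ has no divisors, $A$ has real codimension at least four. Therefore $U=X\setminus A$ is simply connected, and $H^3(X,\mathbf Q)\to H^3(U,\mathbf Q)$ is injective.

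Over $U$ the map $\pi$ is a fibre bundle with connected total space, and hence with connected fibres. If $Y$ killed $DD(\alpha)$, then [2] would force $DD(\alpha)|_U$ to be torsion, contradicting injectivity. So neither $\alpha$ nor its Dixmier–Douady class is killed by any compact complex manifold mapping onto $X$.
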